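\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{A Variational Principle for Ribbon Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a variational principle for tilings by $n$-ribbons for every $n$, extending that of Cohn, Kenyon, and Propp for dominoes. The proof rests on a pairwise criterion for extending ribbon height functions, which we obtain by viewing ribbons as particles on $n$ separate strands. We then show that the limit shape theorem for dominoes does not extend. For every $n\geq 4$ there are skew shapes whose random tilings have two macroscopically different phases, and on which local Markov chains mix exponentially slowly in the area.
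\end{abstract}

\maketitle

\section{Introduction}

Ribbon tilings generalize domino tilings by replacing the domino with a rim hook of $n$ cells. They underlie the ribbon tableaux of Stanton and White \cite{SW}, and were studied on general regions by Pak \cite{Pak} and by Sheffield \cite{She}, who encoded them by height functions with values in $\Z^n$. When $n=2$ the height function is in effect a scalar, and a great deal is known:
\begin{itemize}
\item whether prescribed heights extend to a tiling can be tested on pairs of vertices \cite{Thu,Fou},
\item the logarithm of the number of tilings near a given macroscopic height function is asymptotically the integral of a function of its slope \cite{CKP},
\item a random tiling of a large simply connected region has a deterministic limit shape \cite{CKP}, and
\item local moves produce a random tiling in polynomial time \cite{LRS,RT}.
\end{itemize}

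To our knowledge, all four questions have been open for every $n\geq3$. Sheffield gave an algorithm for tileability of simply connected regions and proved that their tilings are connected by local moves. Chen and Kargin \cite{CK} proved that the entropy per tile of large rectangles has a limit and computed the entropy of two other families of regions. With Blackburn \cite{BCK}, they bounded the entropy per tile of any region by $\log_2 n$. Menz and Tassy \cite{MT} display a ribbon tiling among their motivating examples of limit shapes, but their variational principle concerns homomorphisms to trees. One difficulty is that ribbon height functions are not closed under maxima and minima, and their scaling limits do not form a convex set.

In this paper, we show that the first two properties hold for every $n$ and that the last two fail for every $n\geq4$. The variational principle holds with exact boundary conditions on skew shapes, and with asymptotic boundary conditions on general domains. An example shows that some such restriction is needed once $n\geq3$. We do not obtain a closed formula for the entropy function, and we leave uniqueness and mixing open for $n=3$.

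We borrow the language of strands from the lattice model for super LLT polynomials of Curran, Frechette, Yost-Wolff, Zhang, and Zhang \cite{CFYZZ}. There a ribbon is a particle travelling $n$ columns along one of $n$ strands, particles on different strands affect one another only through a power of $q$, and larger shapes are built by stacking rows. This is a lattice form of the classical $n$-quotient of a partition, which Pak also used in \cite{Pak}. The quotient lets us take maxima and minima one strand at a time, although we cannot take them for whole tilings. Our counterexample sets horizontal and vertical strips, which correspond to the two kinds of rows in that model, against each other. We do not use its Yang--Baxter equation. The passage from an extension theorem to a variational principle follows the plan of \cite{CKP,MT,KMT}, and a similar distinction between exact and asymptotic boundary conditions arises for three-dimensional dimers in work of Chandgotia, Sheffield, and Wolfram \cite{CSW}.

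In Section \ref{sec:background}, we set up height functions and strands. Section \ref{sec:extension} proves the extension theorem, and Section \ref{sec:variational} uses it to count the tilings near a given macroscopic height function. In Section \ref{sec:boundary}, we impose boundary conditions and deduce that squares have the largest possible macroscopic entropy. Section \ref{sec:nonunique} constructs the shapes with two phases.

\section{Background on Ribbon Tilings and Height Functions}\label{sec:background}

Fix $n\geq2$. We write $|\cdot|$ for the maximum norm, and $C$ for positive constants that depend only on $n$ and may change from line to line.

We draw the square grid rotated by $45$ degrees. Its \emph{vertices} are the points $(t,x)\in\Z^2$ with $t+x$ even, and its \emph{edges} join $(t,x)$ to $(t+1,x\pm1)$. A \emph{cell} has area $2$ and is named by its center, a point with $t+x$ odd. We call $t$ the \emph{column}. An \emph{$n$-ribbon} is a set of cells $(t_0+i,x_i)$, $1\leq i\leq n$, with $|x_{i+1}-x_i|=1$. Its \emph{color} is the residue of $t_0$ in $\{0,\dots,n-1\}$, and the color of an edge from column $t$ to column $t+1$ is the residue of $t$. In a tiling, an edge is \emph{free} unless it separates two cells of the same ribbon.

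Let $e_0,\dots,e_{n-1}$ be the standard basis of $\Z^n$, and put
\[s_c(t)=\left\lceil\frac{t-c}{n}\right\rceil\qquad(0\leq c<n).\]
Thus $s_c$ increases by one across edges of color $c$, is constant across the others, and $\sum_cs_c(t)=t$. Up to normalization, the next definition is Sheffield's \cite{She}.

\begin{defn}
A \emph{height function} of a tiling of the plane, or of a simply connected region, is a map $H$ from its vertices to $\Z^n$ such that $\sum_cH_c(t,x)=x$, $H_c(t,x)\equiv s_c(t)\pmod 2$, and
\[H(t+1,x\pm1)-H(t,x)=\pm e_c\]
along every free edge of color $c$.
\end{defn}

The lower boundary of a ribbon of color $c$ consists of a down step of color $c$, then $n-1$ steps, then an up step of color $c$. The upper boundary has the same middle steps, with the first and last exchanged. Hence $H$ exists and is unique up to a constant in $2\Z^n$ with sum zero. Also,
\begin{equation}\label{eq:column}
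H(t,x+1)-H(t,x-1)=2e_c
\end{equation}
whenever the cell $(t,x)$ lies in a ribbon of color $c$. An edge inside such a ribbon has color $d\neq c$ and increment $\pm(2e_c-e_d)$, so $H$ determines which edges are free, and therefore the tiling.

The \emph{word} of a column lists the colors of its cells from bottom to top. By \eqref{eq:column}, one value of $H$ together with the word determines $H$ on that column. All of our upper bounds will be obtained by counting words.

We extend $H$ linearly over the two triangles into which the vertical diagonal cuts each cell. A height function of the plane then becomes a $3$-Lipschitz map $\R^2\to\R^n$. A \emph{pattern} on a set $U\subset\R^2$ is the restriction of a height function of the plane to the vertices in $U$.

A \emph{profile} is a function $f:\Z\to\Z$ with $f(t)\equiv t\pmod 2$ and $|f(t+1)-f(t)|=1$. A \emph{skew shape} is the closed set between two profiles $f^-\leq f^+$ over an interval at whose endpoints they agree. We regard the down steps of a profile as particles, so that adding a ribbon moves one particle by $n$ columns. The steps of color $c$ form the $c$-th \emph{strand}.

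\begin{defn}
A \emph{tuple} is a list $F=(F_0,\dots,F_{n-1})$ of profiles, one for each strand. We put
\[F[t]=\bigl(F_c(s_c(t))\bigr)_{0\leq c<n}\in\Z^n,\qquad f(t)=\sum_cF_c(s_c(t)),\]
so that $f$ is again a profile. Tuples are compared pointwise in each color.
\end{defn}

The following lemma restates the bijection of \cite{SW}. In the language of \cite{CFYZZ}, it says that rows may be stacked whenever they can be stacked on each strand separately.

\begin{lemma}\label{lem:stack}
Let $F^0\leq F^1\leq\dots\leq F^r$ be tuples that agree outside a finite set. Then the skew shape between $f^0$ and $f^r$ has a tiling with a height function satisfying $H(t,f^i(t))=F^i[t]$ for all $i$ and $t$.
\end{lemma}

\begin{proof}
Refine the chain so that each step raises one local minimum $F_c(s)$ by $2$, just as a skew Young diagram is filled one box at a time. Such a step raises $f$ by $2$ on the $n$ consecutive columns where $s_c(t)=s$, and so adds an $n$-ribbon. These ribbons tile the shape, and every profile in the chain runs along free edges. The vector $F^i[t]$ has the increments required of a height function along $f^i$, and at the left end of the shape it does not depend on $i$.
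\end{proof}

\section{Strands and the Extension Theorem}\label{sec:extension}

\begin{defn}
A \emph{lifted vertex} is a pair $P=(t;y)\in\Z\times\Z^n$ with $y_c\equiv s_c(t)\pmod2$ for all $c$. It lies over the vertex $(t,\sum_cy_c)$. The \emph{graph} of $H$ is the set of lifted vertices $(t;H(t,x))$. Given $P=(t;y)$ and $Q=(t';y')$, we write $P\to Q$ if
\[y'_c-y_c>|s_c(t')-s_c(t)|\quad\text{for some color }c.\]
We call $P$ and $Q$ \emph{compatible} unless both $P\to Q$ and $Q\to P$. A set is compatible if every pair of its elements is.
\end{defn}

\begin{theorem}\label{thm:extension}
A finite set of lifted vertices lies in the graph of a height function of the plane if and only if it is compatible.
\end{theorem}

This is the ribbon analogue of the criterion of Thurston and Fournier \cite{Thu,Fou}. It also resembles the theorem of Leclerc and Zelevinsky \cite{LZ} on strongly separated sets, which plays the same role for rhombus tilings. We prove it after two lemmas.

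\begin{lemma}\label{lem:necessary}
The graph of a height function of a tiling of the plane, or of a skew shape, is compatible.
\end{lemma}

\begin{proof}
The two edges leaving a vertex to the right bound a common cell. At least one of them is free, since a ribbon has at most one cell in each column. We can therefore walk to the right along free edges from any vertex, following the boundary if we meet it.

Let $P=(t;y)$ and $Q=(t';y')$ lie in the graph, with $t\leq t'$. Walk from $P$ to a lifted vertex $(t';z)$ in the column of $Q$. Then $|z_c-y_c|\leq s_c(t')-s_c(t)$ for all $c$. By \eqref{eq:column}, either $y'\leq z$ or $y'\geq z$ in every coordinate. The first case excludes $P\to Q$ and the second excludes $Q\to P$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
The relation $\to$ has no cycles on a compatible set.
\end{lemma}

\begin{proof}
Suppose the column of $Q$ lies weakly between those of $P$ and $R$. Since each $s_c$ is monotone, $P\to R$ implies that $P\to Q$ or $Q\to R$.

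Now take a shortest cycle, which has length at least three by compatibility. Let $P$ be a leftmost element of it, with neighbors $U\to P\to W$. If $W$ is weakly left of $U$, then $U\to P$ gives $U\to W$ or $W\to P$. Otherwise $P\to W$ gives $P\to U$ or $U\to W$. In each case there is a shorter cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Necessity is Lemma \ref{lem:necessary}. Conversely, use Lemma \ref{lem:acyclic} to list a compatible set as $P_i=(t_i;y^i)$, $1\leq i\leq r$, with $P_i\not\to P_k$ whenever $k\leq i$. Choose an even integer $L$ exceeding every $|y^i_c|+|s_c(t_i)|$, and define tuples by
\begin{gather*}
F^0_c(s)=|s|-L,\qquad F^{r+1}_c(s)=\bigl||s|-L\bigr|,\\
F^i_c(s)=\max\bigl(F^{i-1}_c(s),\ y^i_c-|s-s_c(t_i)|\bigr)\qquad(1\leq i\leq r).
\end{gather*}
They form an increasing chain and agree for $|s|\geq L$. The condition $P_i\not\to P_k$ says that $y^k_c-|s_c(t_i)-s_c(t_k)|\leq y^i_c$ for every $c$, so $F^i[t_i]=y^i$.

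Lemma \ref{lem:stack} now gives a tiling of the square $|t|+|x|\leq nL$ whose graph contains every $P_i$. Translates of this square tile the plane.
\end{proof}

\section{A Variational Principle for Ribbon Tilings}\label{sec:variational}

We now pass to the scaling limit of compatibility.

\begin{defn}\label{def:H}
Let $\cH$ be the set of maps $h:\R^2\to\R^n$ with $\sum_ch_c(t,x)=x$ such that, for all $p=(t,x)$ and $q=(t',x')$, at least one of the following holds:
\begin{enumerate}
\item $h_c(q)-h_c(p)\geq-|t'-t|/n$ for all $c$,
\item $h_c(q)-h_c(p)\leq|t'-t|/n$ for all $c$.
\end{enumerate}
For $h\in\cH$ we put $h_N(p)=Nh(p/N)$, which is again in $\cH$.
\end{defn}

Taking $t=t'$ and then $x=x'$ shows that each $h\in\cH$ is $2$-Lipschitz. We give $\cH$ the topology of locally uniform convergence. By Lemma \ref{lem:necessary}, every locally uniform limit of rescaled height functions $N^{-1}H(N\,\cdot)$, with $N\to\infty$, belongs to $\cH$.

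Let $\Sigma$ be the set of linear maps $A(t,x)=tj+x\rho$ in $\cH$, which we call \emph{slopes} and write as $A=(j,\rho)$. By Rademacher's theorem, each $h\in\cH$ is differentiable almost everywhere, and rescaling shows that $\nabla h\in\Sigma$ wherever it exists.

\begin{prop}\label{prop:slopes}
The set $\Sigma$ is defined by $\sum_cj_c=0$, $\sum_c\rho_c=1$, and
\[n\,|j_c\rho_d-j_d\rho_c|\leq\rho_c+\rho_d\quad\text{for all }c,d.\]
\end{prop}

\begin{proof}
Pairs of points with $t=t'$ give $\rho\geq0$, which is the case $c=d$. The other pairs require that no real $v$ satisfy both $j_c+v\rho_c>1/n$ and $j_d+v\rho_d<-1/n$. If $\rho_c+\rho_d>0$, this is equivalent to $n(j_c\rho_d-j_d\rho_c)\leq\rho_c+\rho_d$. These inequalities force $|j_c|\leq1/n$ whenever $\rho_c=0$, which covers the case $\rho_c=\rho_d=0$.
\end{proof}

\begin{example}
For $n=2$ we recover the square of domino slopes, $|j_0|\leq\frac12$ and $0\leq\rho_0\leq1$. For $n=3$, both $\bigl(\frac13(-2,1,1),e_0\bigr)$ and $\bigl(\frac13(-1,2,-1),e_1\bigr)$ are slopes, but their midpoint is not.
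\end{example}

\begin{defn}
Let $\Omega\subset\R^2$ be a bounded set whose boundary has measure zero. Let $Z_N(\Omega,h,\eps)$ be the number of patterns on $N\Omega$ arising from height functions with $|H-h_N|\leq\eps N$ on $N\Omega$. For $A\in\Sigma$ and $m$ a multiple of $2n$, put $z_m(A,\eps)=Z_m([0,1)^2,A,\eps)$. Define
\[\sigma(A)=\lim_{\eps\to0}\limsup_{m\to\infty}\frac{\log z_m(A,\eps)}{m^2},\qquad\Ent_\Omega(h)=\int_\Omega\sigma(\nabla h).\]
\end{defn}

\begin{theorem}\label{thm:main}
For every $h\in\cH$,
\[\lim_{\eps\to0}\liminf_{N\to\infty}\frac{\log Z_N(\Omega,h,\eps)}{N^2}=\lim_{\eps\to0}\limsup_{N\to\infty}\frac{\log Z_N(\Omega,h,\eps)}{N^2}=\Ent_\Omega(h).\]
\end{theorem}

For the lower bound we must glue patterns that only approximately follow $h$. When $\nabla h$ lies on the boundary of $\Sigma$, such patterns need not be compatible. We cannot discard these slopes as one does for dominoes, since they may carry positive entropy. Instead, we move the patterns slightly apart.

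\begin{lemma}\label{lem:glue}
Let $h\in\cH$, let $1\leq w<m\leq D$ be real, and let $\beta\geq4$ be an even integer. Put
\[R_{ab}=[aw,aw+w)\times[bm,bm+m-w).\]
Let $(a,b)$ run over a finite subset of $\Z^2$ containing all pairs with $|aw|,|bm|\leq D$. For each pair, let $S_{ab}$ be a nonempty compatible set, each of whose elements $(t;y)$ satisfies $|y-h(t,x)|\leq(\beta-1)/2$ for some $x$ with $(t,x)\in R_{ab}$. Then there is a height function $G$ of the plane whose graph contains all of the translates
\[S_{ab}+(2n\beta a;\ \beta b,\dots,\beta b).\]
Moreover, $|G-h|\leq C(m+\beta D/w)$ on $[-D,D]^2$.
\end{lemma}

\begin{proof}
Each translate is a finite compatible set of lifted vertices. Take $P$ and $Q$ from the translates indexed by $(a,b)\neq(a',b')$, with $b'\geq b$. Let $p=(t,x)\in R_{ab}$ and $q=(t',x')\in R_{a'b'}$ be the points associated with them before translation. Writing $\Delta$ for the change from $P$ to $Q$, we have
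\begin{gather*}
|\Delta s_c|\geq|t'-t|/n+2\beta|a'-a|-1,\\
\bigl|\Delta y_c-(h_c(q)-h_c(p))-\beta(b'-b)\bigr|\leq\beta-1.
\end{gather*}
If alternative (1) of Definition \ref{def:H} holds, then for all $c$,
\[-\Delta y_c\leq|t'-t|/n+\beta-1-\beta(b'-b)\leq|\Delta s_c|,\]
so $Q\not\to P$. If alternative (2) holds, summing it over $c$ gives $x'-x\leq|t'-t|<(|a'-a|+1)w$. When $b'>b$ we also have $x'-x>(b'-b)w$. Hence $b'-b\leq|a'-a|$, and in particular $a'\neq a$. Then for all $c$,
\[\Delta y_c\leq|t'-t|/n+\beta|a'-a|+\beta-1\leq|\Delta s_c|,\]
so $P\not\to Q$. Theorem \ref{thm:extension} now provides $G$.

Every point of $[-D,D]^2$ is within $2m$ of all points of some $R_{ab}$ with $|a|,|b|\leq D/w$. The corresponding set $S_{ab}$ was moved by at most $C\beta D/w$. The last claim follows because $G$ and $h$ are Lipschitz.
\end{proof}

For $m$ a multiple of $2n$, a \emph{grid square} is a translate $T$ of $[0,m)^2$ by a vector $q_0=(t_0,x_0)\in m\Z^2$. For $g\in\cH$, let $z(T,g,\eps)$ be the number of patterns on $T$ arising from height functions with $|H-g|\leq\eps m$ on $T$.

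\begin{lemma}\label{lem:squares}
Let $0<\eps\leq1$. For all $m$ sufficiently large in terms of $\eps$ and $n$, the following hold for every $g\in\cH$ and every grid square $T$.
\begin{enumerate}
\item $1\leq z(T,g,\eps)\leq z(T,g,6)\leq e^{Cm^2}$.
\item If $A\in\Sigma$ and $|g(q)-g(q_0)-A(q-q_0)|\leq\eps m/2$ on $T$, then
\[z_m(A,\eps)\leq z(T,g,2\eps)\leq z_m(A,3\eps).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v\in2\Z^n$ with sum $x_0$ and $|v-g(q_0)|\leq n$. The map $H\mapsto H(\cdot-q_0)+v$ is a bijection both on height functions and on $\cH$. This proves (2) once $\eps m\geq2n$, and reduces (1) to the case $q_0=0$.

The upper bound in (1) follows by counting one value and one word in each column. For the lower bound, let $u=\lceil\sqrt m\rceil$ and apply Lemma \ref{lem:glue} to $g$, with its parameters $(w,m,D,\beta)$ replaced by $(u,2u,m,4)$. Take $S_{ab}$ to be one lifted vertex, obtained by rounding the value of $g$ at the lower left corner of $R_{ab}$. The result is a height function within $C\sqrt m$ of $g$ on $T$.
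\end{proof}

In particular, $0\leq\sigma\leq C$. The function $z_m(\cdot,\eps)$ is Borel, since each of finitely many patterns is counted for a closed set of slopes.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $N$, $m$, and $\eps$, let $T(p)$ be the grid square containing $Np$, and put
\[\psi(p)=m^{-2}\log z(T(p),h_N,2\eps).\]
For large $m$ we have $0\leq\psi\leq C$. If $h$ is differentiable at $p$, and $m/N$ is small enough in terms of $p$ and $\eps$, then Lemma \ref{lem:squares} gives
\begin{equation}\label{eq:sandwich}
m^{-2}\log z_m(\nabla h(p),\eps)\leq\psi(p)\leq m^{-2}\log z_m(\nabla h(p),3\eps).
\end{equation}

\medskip\noindent\textbf{Upper bound.}
Take $m=2n\lceil\delta N\rceil$. A pattern counted by $Z_N(\Omega,h,\eps\delta)$ has at most $z(T,h_N,2\eps)$ possible restrictions to a grid square $T\subset N\Omega$. On any other grid square meeting $N\Omega$, its height function is within $6m$ of $h_N$, leaving at most $e^{Cm^2}$ possibilities. As $\partial\Omega$ has measure zero, for large $N$ we obtain
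\[N^{-2}\log Z_N(\Omega,h,\eps\delta)\leq\int_\Omega\psi+o_\delta(1),\]
where $o_\delta(1)\to0$ as $\delta\to0$. Apply the reverse Fatou lemma as $N\to\infty$, and again as $\delta\to0$ along a sequence. By \eqref{eq:sandwich}, the second limit in the theorem is at most
\[\int_\Omega\limsup_{m\to\infty}m^{-2}\log z_m(\nabla h,3\eps).\]
This decreases to $\Ent_\Omega(h)$ as $\eps\to0$.

\medskip\noindent\textbf{Lower bound.}
Suppose that $\Omega\subset[-r,r]^2$. Fix an integer $k\geq2$, put $\eps=k^{-2}$, and fix a large $m$. Set $w=m/k$ and $D=rN$, and choose an even $\beta$ with $4\eps m+4\leq\beta\leq5\eps m$.

On every grid square $T$ meeting $[-D,D]^2$, choose a pattern counted by $z(T,h_N,2\eps)$. Discard the top strip of height $w$ and cut the rest into $k$ rectangles $R_{ab}$. The graphs of these pieces satisfy the hypotheses of Lemma \ref{lem:glue} for $h_N$. Since $\beta/w\leq5/k$, there is a number $\eta_k=Cr/k$ such that, for large $N$, the lemma moves every piece by at most $\eta_kN$ and yields $G$ with $|G-h_N|\leq\eta_kN$ on $N\Omega$.

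The translations do not depend on the patterns chosen. Thus the pattern of $G$ on $N\Omega$ determines the retained part of every square whose $\eta_kN$-neighborhood lies in $N\Omega$. By \eqref{eq:column}, a retained part has at most $e^{Cm^2/k}$ completions. Therefore
\[N^{-2}\log Z_N(\Omega,h,\eta_k)\geq\int_\Omega\psi-o_k(1)\]
for large $N$, where $o_k(1)$ is independent of $m$ and tends to $0$ as $k\to\infty$. Fatou's lemma and \eqref{eq:sandwich} give, for every large $m$,
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}N^{-2}\log Z_N(\Omega,h,\eta_k)\geq\int_\Omega m^{-2}\log z_m(\nabla h,k^{-2})-o_k(1).
\end{equation}

First apply \eqref{eq:lower} to $h=A$ and $\Omega=[0,1)^2$. Taking the upper limit in $m$ and letting $k\to\infty$ shows that $\liminf_mm^{-2}\log z_m(A,\eta)\geq\sigma(A)$ for every slope $A$ and every $\eta>0$. Now return to a general $h$ and $\Omega$, and let $m\to\infty$ in \eqref{eq:lower}. By Fatou's lemma, its left side is at least $\Ent_\Omega(h)-o_k(1)$. Letting $k\to\infty$ completes the proof.
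\end{proof}

\begin{cor}\label{cor:compact}
The functional $\Ent_\Omega$ is upper semicontinuous. If $\cK\subset\cH$ is compact and nonempty and $\theta>0$, there is $\eps>0$ such that, for large $N$, at most $\exp(N^2(\max_\cK\Ent_\Omega+\theta))$ patterns are counted by $Z_N(\Omega,h,\eps)$ for some $h\in\cK$.
\end{cor}

\begin{proof}
If $|g-h|\leq\eps$ on $\Omega$, every pattern counted by $Z_N(\Omega,g,\eps)$ is counted by $Z_N(\Omega,h,2\eps)$. With Theorem \ref{thm:main}, this gives the first claim. For the second, choose for each $h\in\cK$ a radius $\eps_h$ with $\limsup_NN^{-2}\log Z_N(\Omega,h,2\eps_h)<\Ent_\Omega(h)+\theta$. Cover $\cK$ by finitely many of the balls of radius $\eps_h$, and let $\eps$ be the least of their radii.
\end{proof}

\section{Boundary Conditions}\label{sec:boundary}

We begin with boundary values that are prescribed only on the macroscopic scale.

\begin{cor}\label{cor:soft}
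Let $\Omega$ be compact and nonempty, let $g\in\cH$, and let $\cK$ be the set of $h\in\cH$ equal to $g$ on $\partial\Omega$. The number of patterns on $N\Omega$ arising from height functions with $|H-g_N|\leq\eps N$ on $N\partial\Omega$ is
\[\exp\Bigl(N^2\bigl(\max_\cK\Ent_\Omega+o(1)\bigr)\Bigr)\]
as $N\to\infty$ and then $\eps\to0$. For each $\delta>0$ there is $\gamma>0$ such that, for small $\eps$ and large $N$, all but a fraction $e^{-\gamma N^2}$ of them are within $\delta N$ of $h_N$ for some maximizer $h$.
\end{cor}

\begin{proof}
By the Arzel\`a--Ascoli theorem, $\cK$ is compact, and the rescaled height functions in question are uniformly close to $\cK$ on $\Omega$ when $\eps$ is small and $N$ is large. The upper bound is then Corollary \ref{cor:compact}, and the lower bound is Theorem \ref{thm:main} at a maximizer. For the last claim, apply Corollary \ref{cor:compact} to the elements of $\cK$ at distance at least $\delta/2$ on $\Omega$ from every maximizer. They form a compact set, on which the maximum of $\Ent_\Omega$ is strictly smaller.
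\end{proof}

Exact boundary values can behave differently, as we will see in Remark \ref{rmk:exact}. On skew shapes, however, the strands allow us to correct the boundary at negligible cost.

\begin{defn}
A \emph{band} is the closed set between $f^-$ and $f^+$ over an interval of columns, where $F^-\leq F^+$ are tuples. A \emph{state} of the band is a pattern on it with $H(t,f^\pm(t))=F^\pm[t]$ in every column.

A sequence of bands $B_N$ is \emph{convergent} if their intervals, divided by $N$, converge to a compact interval $I$, and $N^{-1}F_N^\pm[\lfloor Nt\rfloor]\to\phi^\pm(t)$ uniformly on $I$. In that case $\Omega$ denotes the set between the graphs of $\sum_c\phi^-_c$ and $\sum_c\phi^+_c$, and $\cK$ denotes the set of $h\in\cH$ taking the values $\phi^\pm$ on these two graphs.
\end{defn}

Every tileable skew shape is a band: the heights along its boundary do not depend on the tiling, and they define $F^-\leq F^+$. By Lemma \ref{lem:necessary} and Theorem \ref{thm:extension}, its states are exactly its tilings.

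Call a lifted vertex $(t;y)$ \emph{confined} if $F^-[t]\leq y\leq F^+[t]$. Since profiles are $1$-Lipschitz, no confined vertex has an arrow to a vertex $(t;F^-[t])$ or an arrow from a vertex $(t;F^+[t])$. These boundary vertices can thus be added to any compatible set of confined vertices, and Theorem \ref{thm:extension} gives:
\begin{equation}\label{eq:confined}
\text{every compatible set of confined vertices lies in the graph of a state.}
\end{equation}

\begin{theorem}\label{thm:skew}
Let $B_N$ be a convergent sequence of bands, for instance of tileable skew shapes.
\begin{enumerate}
\item For $h\in\cK$, the number of states within $\eps N$ of $h_N$ is $\exp(N^2(\Ent_\Omega(h)+o(1)))$ as $N\to\infty$ and then $\eps\to0$.
\item The total number of states is $\exp(N^2(\max_\cK\Ent_\Omega+o(1)))$.
\item For each $\delta>0$ there is $\gamma>0$ such that, for large $N$, all but a fraction $e^{-\gamma N^2}$ of the states are within $\delta N$ of $h_N$ for some maximizer $h\in\cK$.
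\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:clamp}
Consider a band with at most $D$ columns and at most $D$ cells in each, where $D\geq2$, and let $0<\eps<1/n$. To each height function $G$ of the plane with $|G(t,f^\pm(t))-F^\pm[t]|\leq\eps D$ in every column, we can assign a state $G'$ with $|G'-G|\leq(n+1)\eps D$. Each state is assigned to functions having at most
\[\exp\bigl(n\eps\log(e/\eps)D^2+CD\log D\bigr)\]
different patterns on the band.
\end{lemma}

\begin{proof}
Take the graph of $G$ over the band. In each lifted vertex $(t;y)$, replace $y_c$ by the nearest point of the interval $[F^-_c(s_c(t)),F^+_c(s_c(t))]$. This preserves parity. It also preserves each inequality $y'_c-y_c\leq|s_c(t')-s_c(t)|$, because $F^-_c$ and $F^+_c$ satisfy the same inequality. No arrows are created, so by \eqref{eq:confined} the new vertices lie in the graph of a state $G'$.

Since $G$ increases up each column, every $y_c$ moves by at most $\eps D$, and the underlying vertex moves by at most $n\eps D$. With \eqref{eq:column}, this bounds $|G'-G|$.

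In each column the replacement erases at most $n\eps D$ letters from the word of $G$, and what remains is a consecutive part of the word of $G'$. To recover that column of $G$, it suffices to specify this part, the erased letters with their positions, and the bottom value. There are at most $D^C\sum_{i\leq n\eps D}\binom Din^i\leq D^C(e/\eps)^{n\eps D}$ ways to do so.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
The sets $B_N$ and $N\Omega$ are at Hausdorff distance $o(N)$. They differ in $o(N^2)$ vertices, forming $O(N)$ vertical intervals. By \eqref{eq:column}, passing between patterns on one set and on the other changes our counts by a factor $e^{o(N^2)}$.

The upper bound in (1) now follows from Theorem \ref{thm:main}. For the lower bound, note that when $N$ is large, a height function contributing to $Z_N(\Omega,h,\eps)$ is within $2\eps N$ of $F^\pm_N$ along the top and bottom of $B_N$. Apply Lemma \ref{lem:clamp} with $D$ a fixed large multiple of $N$, and let $\eps\to0$.

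States exist by \eqref{eq:confined}, and every subsequential limit of their rescaled extensions to the plane lies in $\cK$. Parts (2) and (3) therefore follow from (1) and Corollary \ref{cor:compact}, as in the proof of Corollary \ref{cor:soft}.
\end{proof}

Blackburn, Chen, and Kargin \cite{BCK} ask how large the entropy per tile of a region can be. Among macroscopic shapes, we can now show that squares do best.

\begin{cor}
The function $\sigma$ attains its maximum at $A_0=(0,(\frac1n,\dots,\frac1n))$. The limiting entropy per tile of rectangles, in bits, is $2n\sigma(A_0)/\log2$. No convergent sequence of skew shapes whose limit has positive area has a larger limiting entropy per tile.
\end{cor}

\begin{proof}
The symmetry $H\mapsto-H(t,-x)$ and Theorem \ref{thm:main} give $\sigma(j,\rho)=\sigma(-j,\rho)$. If $\chi$ is a sawtooth function with slopes $\pm1$, then $\chi(t)j+x\rho$ lies in $\cH$, because $(\theta j,\rho)\in\Sigma$ for $|\theta|\leq1$ by Proposition \ref{prop:slopes}. Shrinking the teeth and using upper semicontinuity gives $\sigma(0,\rho)\geq\sigma(j,\rho)$.

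Translating a tiling by $(1,1)$ permutes the colors cyclically, so $\sigma(0,\rho)$ is unchanged by cyclic shifts of $\rho$. A function of $x$ alone whose derivative runs periodically through these shifts lies in $\cH$. Shrinking the period gives $\sigma(A_0)\geq\sigma(0,\rho)$.

For the squares in the proof of Theorem \ref{thm:extension}, with $L=2N$, the set $\cK$ contains $A_0$. A ribbon has area $2n$, so the remaining claims follow from Theorem \ref{thm:skew}(2) and the existence of the limit for rectangles \cite{CK}.
\end{proof}

\section{Failure of Uniqueness for the Limit Shape}\label{sec:nonunique}

For dominoes the maximizer in Theorem \ref{thm:skew} is unique \cite{CKP}, so part (3) is a limit shape theorem. For longer ribbons this is no longer so.

\begin{theorem}\label{thm:two}
Let $n\geq4$. There are constants $\eps,\gamma>0$ and a convergent sequence of connected skew shapes $B_M$, indexed by even $M$ and with polygonal limit $\Omega$, for which the following hold.
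\begin{enumerate}
\item For large $M$, two sets $\cA$ and $\bar\cA$ of equal size contain all but a fraction $e^{-\gamma M^2}$ of the tilings of $B_M$. Any tiling in $\cA$ and any tiling in $\bar\cA$ have height functions that differ by more than $\eps M$ at some vertex.
\item The functional $\Ent_\Omega$ has two maximizers in $\cK$ that differ on $\Omega$.
\item For large $M$, any Markov chain on the tilings of $B_M$ that preserves the uniform measure and changes at most $\eps M$ ribbons in each step has mixing time at least $e^{\gamma M^2}/30$.
\end{enumerate}
\end{theorem}

We first describe how horizontal and vertical strips interact. For a confined vertex $(t;y)$ of a band, put
\[k_c=\tfrac12\bigl(y_c-F^-_c(s_c(t))\bigr).\]
In a state, $k_c$ counts the letters $c$ below that vertex in the word of its column. Call a color \emph{rising} on an interval of columns if $F_c^-$ and $F_c^+$ both have slope $1$ there, and \emph{falling} if both have slope $-1$. A rising color is a stack of long horizontal ribbon strips, and a falling color is a stack of long vertical ones. In either case every column has the same number of letters $c$, and we identify the $i$-th such letter of one column with the $i$-th of any other.

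\begin{lemma}\label{lem:oneway}
Let $P$ and $Q$ be confined vertices, with $P$ weakly left of $Q$, and write $\Delta$ for the change from $P$ to $Q$.
\begin{enumerate}
\item A color $c$ that is rising between them gives $P\to Q$ exactly when $\Delta k_c>0$, and gives $Q\to P$ exactly when $\Delta k_c<-\Delta s_c$. A falling color gives $P\to Q$ exactly when $\Delta k_c>\Delta s_c$, and gives $Q\to P$ exactly when $\Delta k_c<0$.
\item A color with $F_c^-=F_c^+$ in the column of $P$ or of $Q$ gives neither arrow.
\item If $P$ and $Q$ lie in the graph of a state, we cannot have both $\Delta k_c>0$ for a rising $c$ and $\Delta k_d<0$ for a falling $d$. For two whole columns, this condition is equivalent to the following: a falling letter below a rising letter in the left column is still below it in the right column.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\Delta y_c=\pm\Delta s_c+2\Delta k_c$, and part (2) holds because $F^\pm_c$ are $1$-Lipschitz. The first claim in (3) follows from (1) and compatibility. The two inequalities in that claim say that some letter $c$ is above $P$ and below $Q$, while some letter $d$ is below $P$ and above $Q$. This gives the equivalence.
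\end{proof}

We now construct the shapes. For even integers $u<v$, the \emph{horizontal rectangle on $[u,v]$} is the pair of profiles
\[F^-(s)=|s-u|,\qquad F^+(s)=\max\bigl(|s-u|,\ v-u+2M-|s-v|\bigr).\]
They bound a rectangular Young diagram with $M$ rows. On $[u,v]$ they have slope $1$ and differ by $2M$, and they agree outside $(u-M,v+M)$.

\begin{defn}
Write $\bar c=n-1-c$. Since $n\geq4$, the colors $0,1,\bar1,\bar0$ are distinct. Fix integers $J,K\geq2$, and put $\ell=KM$ and $\ell'=(K+1+J)M$. The skew shape $B_M$ has the following strands:
\begin{itemize}
\item color $0$ is the horizontal rectangle on $[-\ell,\ell']$,
\item color $1$ is the horizontal rectangle on $[-\ell',\ell]$,
\item colors $\bar0$ and $\bar1$ are their conjugates, $F^\pm_{\bar c}(s)=F^\pm_c(-s)$, and
\item every other color has $F^\pm_c(s)=|s|$.
\end{itemize}
Its \emph{left}, \emph{middle}, and \emph{right} zones consist of the columns for which $t/n$ lies in $[-\ell',-\ell-M]$, $[-\ell,\ell]$, and $[\ell+M,\ell']$, respectively.
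\end{defn}

For fixed $J$ and $K$, these shapes are connected and converge to a polygon. Words in the left zone use only $1$ and $\bar0$, words in the right zone use only $0$ and $\bar1$, and words in the middle zone use all four letters. Each letter that is used occurs $M$ times. Colors $0$ and $1$ are rising, and $\bar0$ and $\bar1$ falling, across the zones in which they occur and between them. At most $CM^2$ cells lie outside the three zones.

Since $s_{\bar c}(-t)=-s_c(t)$, the reflection $t\mapsto-t$ preserves $B_M$. It acts on tilings and exchanges $k_c$ with $k_{\bar c}$. Given a tiling, take maxima over the vertices of the middle zone to define
\begin{align*}
X&=\max\min(M-k_0,\,k_1), & \bar X&=\max\min(M-k_{\bar0},\,k_{\bar1}),\\
Y&=\max\min(M-k_{\bar0},\,k_1), & \bar Y&=\max\min(M-k_0,\,k_{\bar1}).
\end{align*}
Reflection exchanges $X$ with $\bar X$ and $Y$ with $\bar Y$. The number $X$ measures how far the two rising colors mix, and $\bar X$ does the same for the falling colors. We will show that the long outer zones make $Y$ and $\bar Y$ small, that only one of the two pairs can then mix, and that one of them almost always does.

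\begin{lemma}\label{lem:exclusive}
Every tiling of $B_M$ satisfies $\min(X,\bar X)\leq\max(Y,\bar Y)$.
\end{lemma}

\begin{proof}
Put $r=\max(Y,\bar Y)$ and suppose $X,\bar X>r$. At some vertex $P$ we have $M-k_0>r$ and $k_1>r$, and hence $M-k_{\bar0}\leq r$ and $k_{\bar1}\leq r$. Likewise, at some vertex $Q$ we have $M-k_{\bar0}>r$ and $k_{\bar1}>r$, while $M-k_0\leq r$ and $k_1\leq r$. From $P$ to $Q$, the count $k_0$ increases and $k_{\bar0}$ decreases. From $Q$ to $P$, the count $k_1$ increases and $k_{\bar1}$ decreases. Whichever vertex is on the left, this contradicts Lemma \ref{lem:oneway}(3).
\end{proof}

\begin{lemma}\label{lem:many}
The shape $B_M$ has at least $(J/3)^{2M^2}4^{KM^2}$ tilings.
\end{lemma}

\begin{proof}
We prescribe words in the columns of the three zones that are divisible by $n$. We call the passage from one such column to the next a \emph{step}.

In the left zone, begin with $1^M\bar0^M$. Mark off $2M-1$ consecutive blocks of $\lfloor J/2\rfloor$ steps among its $JM$ steps. For $1\leq i,j\leq M$, exchange the $i$-th highest $1$ with the $j$-th lowest $\bar0$ at any one step of block $i+j-1$. The two letters are adjacent at that time, and simultaneous exchanges are disjoint. This gives $\lfloor J/2\rfloor^{M^2}$ sequences of words. In the right zone, use the reflection of any such sequence. In each of the $2KM+1$ middle columns, choose any word $\bar0^Mw\bar1^M$ with $w\in\{01,10\}^M$.

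By \eqref{eq:confined}, it suffices to check that the resulting confined vertices are compatible. This is clear within a column, so let $P$ be strictly left of $Q$, and let $d\geq1$ be the common value of the $\Delta s_c$. We use Lemma \ref{lem:oneway} throughout, and call $\sum_ck_c$ the \emph{level} of a vertex.

\medskip\noindent\textbf{Case 1: different zones.}
If $P$ is in the left zone and $Q$ in the right, no color gives an arrow. Otherwise only one rising and one falling color can give arrows. Since $d\geq M\geq|\Delta k_c|$, compatibility reduces to the condition in Lemma \ref{lem:oneway}(3). It holds because, in the middle words, every $\bar0$ is below every $1$ and no $\bar1$ is below a $0$.

\medskip\noindent\textbf{Case 2: the same outer zone.}
By symmetry, take the left zone. At a fixed level, each step lowers $k_1$ by $0$ or $1$ and raises $k_{\bar0}$ by the same amount. If the level of $Q$ is at least that of $P$, then $\Delta k_1\geq-d$ and $\Delta k_{\bar0}\geq0$, so $Q\not\to P$. Otherwise $\Delta k_1\leq0$ and $\Delta k_{\bar0}\leq d$, so $P\not\to Q$.

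\medskip\noindent\textbf{Case 3: the middle zone.}
At a fixed level, all the allowed words have the same falling counts, and their rising counts differ by at most $1$. So $Q\not\to P$ if the level of $Q$ is at least that of $P$. Otherwise, some level weakly between theirs does not split a block $01$ or $10$, and there all the allowed words have the same counts. Hence $\Delta k_c\leq0$ for every $c$, and $P\not\to Q$.
\end{proof}

\begin{lemma}\label{lem:few}
Let $0<\eps<1/4$.
\begin{enumerate}
\item At most $J^{(2-\eps^2)M^2}e^{CKM^2}$ tilings of $B_M$ have $\max(Y,\bar Y)>\eps M$.
\item At most $J^{2M^2}(CK)^{4M^2}e^{C\eps\log(1/\eps)KM^2}$ tilings have $\max(X,\bar X)\leq2\eps M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tiling is determined by its words, and the columns outside the three zones contribute a factor of at most $e^{CM^2}$.

Across the $nJM+1$ columns of the left zone, the number of letters $\bar0$ below the $i$-th letter $1$ weakly increases, by Lemma \ref{lem:oneway}(3). If it ends at $m_i\leq M$, it can evolve in at most
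\[\binom{nJM+m_i}{m_i}\leq\frac{((n+1)JM)^{m_i}}{m_i!}\leq J^{m_i}e^{CM}\]
ways. There are at most $(M+1)^M$ choices of the $m_i$. So the left zone has at most $J^{\theta M^2}e^{CM^2}$ sequences of words with $\sum_im_i\leq\theta M^2$, and $\theta=1$ covers all sequences. The right zone is symmetric.

If $Y>\eps M$, some middle column has more than $\eps^2M^2$ pairs in which a $1$ is below a $\bar0$. These pairs have the same order throughout the left zone, so we may take $\theta=1-\eps^2$ there. The middle zone has at most $CKM^2$ cells, and (1) follows by symmetry.

For (2), a middle word is determined by its six subwords on pairs of letters. For each of the four pairs of a rising and a falling color, monotonicity leaves at most
\[\binom{2nKM+1+M}{M}^M\leq(CK)^{M^2}\]
sequences of subwords over the middle zone. Next consider the subword on $\{0,1\}$ in a single column. Just above its first $M$ letters we have $M-k_0=k_1$, so $k_1\leq X\leq2\eps M$ there. This leaves at most $\sum_{i\leq2\eps M}\binom Mi^2\leq e^{C\eps\log(1/\eps)M}$ subwords. The same holds for $\{\bar0,\bar1\}$, and the middle zone has $2nKM+1$ columns.
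\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemmas \ref{lem:many} and \ref{lem:few}, a uniformly random tiling satisfies
\begin{align*}
M^{-2}\log\mathbb P\bigl(\max(X,\bar X)\leq2\eps M\bigr)&\leq C+4\log K+\bigl(C\eps\log(1/\eps)-\log4\bigr)K,\\
M^{-2}\log\mathbb P\bigl(\max(Y,\bar Y)>\eps M\bigr)&\leq CK-\eps^2\log J.
\end{align*}
Choose $\eps$ small, then $K$ large, and then $J$ large, so that both right sides are at most $-2$, and put $\gamma=1$. Outside these two events, Lemma \ref{lem:exclusive} gives $|X-\bar X|>\eps M$.

Let $\cA=\{X-\bar X>\eps M\}$ and $\bar\cA=\{\bar X-X>\eps M\}$. Reflection exchanges these sets. The values of $X-\bar X$ on two tilings differ by at most the distance between their height functions, which proves (1).

If all maximizers agreed on $\Omega$, then Theorem \ref{thm:skew}(3) would put almost all tilings within $\eps M/2$ of a single function. This contradicts (1), and so proves (2).

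A ribbon has at most one cell in each column. Changing at most $\eps M$ ribbons therefore changes each $k_c$ by at most $\eps M$, and $X-\bar X$ by at most $2\eps M$. So the chain cannot pass from $\cA$ to $\bar\cA$ without leaving $\cA\cup\bar\cA$. Start it from the uniform measure on $\cA$. At all times its law is at most three times the uniform measure, so it reaches $\bar\cA$ within $r$ steps with probability at most $3re^{-\gamma M^2}$. For $r\leq e^{\gamma M^2}/30$ this is at most $1/10$, while the uniform measure of $\bar\cA$ tends to $1/2$. The total variation distance from uniform thus exceeds $1/4$, which proves (3).
\end{proof}

\begin{rmk}\label{rmk:exact}
The same interaction shows that, for every $n\geq3$, the boundary condition in Corollary \ref{cor:soft} cannot in general be made exact. Take the band over $[0,nM]$ with $F^-_{\bar0}(s)=-s$ and $F^-_c(s)=s$ for all other $c$, in which $0$, $1$, and $\bar0$ occur $M$, $M$, and $2M$ times in each column and no other letter occurs. If both end columns carry the word $(0\bar01\bar0)^M$, then Lemma \ref{lem:oneway}(3) forces that word in every column. If both carry $(01\bar0\bar0)^M$, the argument of Case 3 above lets us reverse each block $01$ independently in the columns $n,2n,\dots,(M-1)n$. The first boundary condition has one state and the second has at least $2^{M(M-1)}$, although their heights differ by at most $2$.
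\end{rmk}

\end{document}
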